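\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,paralist,times}

\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1: }}{\hfill\rule{2mm}{2mm}\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\T}{\mathsf{T}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Wm}{\mathsf{W}^{-1}}
\newcommand{\Wh}{\mathsf{W}^{\frac12}}
\newcommand{\Wmh}{\mathsf{W}^{-\frac12}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle_w}
\newcommand{\nw}[1]{\| #1 \|_w}
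\newcommand{\rl}[1]{\textsf{(R#1)}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\topic}[1]{\medskip\noindent\emph{#1}}

\title{A Short Proof for the Diffusion Process and\\
Spectral Properties of the Hypergraph Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle

\begin{abstract}
Chan, Tang and Zhang [arXiv 2015] showed that a diffusion process, in which every
hyperedge moves measure from its highest nodes to its lowest nodes, determines a
unique non-linear Laplacian. Every second procedural minimizer of the discrepancy
ratio is an eigenvector of this Laplacian, and the analogous statement fails for the
third. Their construction uses a recursive densest subset decomposition. Later
treatments either compute time derivatives of all orders, or invoke the
K\={o}mura--Br\'ezis theory of maximal monotone operators.

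In this paper, we give a short and self-contained proof of the whole theorem. It rests
on one observation: the hyperedge weights can be distributed so that the same
distribution remains valid along a line segment in the direction of motion. On that
segment, the hypergraph behaves like a single ordinary graph. The eigenvector property
follows by differentiating a quadratic polynomial. One comparison between the segment
and an Euler polygon shows that the process exists for all time and satisfies its
differential equation at every instant. For the third minimizer, we give an example
that is verified by inspecting the corners of a cube and of a pentagon.
\end{abstract}

\thispagestyle{empty}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

Louis~\cite{Lou15} proposed to study the edge expansion of a hypergraph through a
diffusion process, and Chan, Tang and Zhang~\cite{CTZ15} showed how this process must
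resolve ties. Consider a finite hypergraph $H=(V,E)$ whose edges are non-empty subsets
of $V$ with weights $w_e \geq 0$. The node weights $w_u := \sum_{e \ni u} w_e$ are
assumed to be positive, and they form the diagonal matrix $\W$. For $f \in \R^V$, write
$\Delta_e(f) := \max_{u,v \in e}(f_u - f_v)$. The \emph{discrepancy ratio} of a
non-zero vector and its normalized version are
\[
\D_w(f) := \frac{\sum_{e \in E} w_e \Delta_e(f)^2}{\sum_{u \in V} w_u f_u^2},
\qquad \Dc(x) := \D_w(\Wmh x).
\]
On the indicator vector of a set, $\D_w$ gives the edge expansion of that set.

\topic{Procedural Minimizers.} Start from $x_1 := \Wh \vec{1}$. For $k \geq 2$, let
$\gamma_k$ be the least value of $\Dc$ on non-zero vectors orthogonal to
$x_1, \ldots, x_{k-1}$, and let $x_k$ be any such vector attaining it.

\topic{Diffusion Rules.} The state of the system is a measure $\vp \in \R^V$, whose
coordinates may be negative. Put $f := \Wm \vp$, and let $S_e(f)$ and $I_e(f)$ be the
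sets of nodes of $e$ at which $f$ is largest and smallest, respectively. The rules
of~\cite{CTZ15} are as follows.
\begin{compactitem}
\item[\rl1] An edge $e$ carries measure only from $S_e(f)$ to $I_e(f)$.
\item[\rl2] The total rate at which it does so is $w_e \Delta_e(f)$.
\item[\rl3] Let $r$ be the velocity of $f$ produced by all these flows. A node losing
measure through $e$ has the largest $r$ value in $S_e(f)$, and a node gaining measure
through $e$ has the smallest $r$ value in $I_e(f)$.
\end{compactitem}
As in~\cite{CTZ15}, time derivatives are taken from the right. A \emph{diffusion
process} is a continuous curve $\vp : [0,\infty) \to \R^V$ whose derivative exists at
every time and is produced by flows obeying \rl1 and \rl2.

\head{Difficulties in Defining the Laplacian.} When nodes are tied, \rl1 and \rl2 allow
many velocities. Rule \rl3 is meant to select one, but it is circular, since it
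constrains the flows by the velocity that they produce. Moreover, the selected velocity
is a discontinuous function of $f$, so the usual existence theorems for differential
equations do not apply.

\subsection{Our Contributions and Results}

We give a new proof of the main theorem of Chan, Tang and
Zhang~\cite[Theorem~1.1]{CTZ15}. The statement below includes uniqueness both in their
sense (the three rules determine the velocity) and in the sense of the journal
version~\cite{CLTZ18} (a process obeying the first two rules determines the operator).

\begin{theorem}[Diffusion Process and Laplacian~\cite{CTZ15,CLTZ18}]
\label{th:main}
At every state $\vp$, rules \rl1 to \rl3 allow exactly one velocity, denoted by
$-\Lo \vp$. The operator $\Lo$ and the normalized Laplacian $\Lc := \Wmh \Lo \Wh$,
which need not be linear, have the following properties.
\begin{compactitem}
\item[1.] Every non-zero $x \in \R^V$ satisfies
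$\frac{\langle x, \Lc x\rangle}{\langle x,x \rangle} = \Dc(x)$.
\item[2.] From every initial measure there is exactly one diffusion process, and it
satisfies $\frac{d\vp}{dt} = -\Lo \vp$ at every time $t \geq 0$.
\item[3.] Every procedural minimizer $x_2$ satisfies $\Lc x_2 = \gamma_2 x_2$.
\item[4.] There is a hypergraph in which, however the procedural minimizers $x_2$ and
$x_3$ are chosen, $x_3$ is not an eigenvector of $\Pi_{\{x_1,x_2\}^\perp} \Lc$. Here
$\Pi$ denotes orthogonal projection.
\end{compactitem}
\end{theorem}

The operator is constructed in Lemma~\ref{lemma:define}. The four statements are given
by Lemma~\ref{lemma:basic}, Lemma~\ref{lemma:process}, Theorem~\ref{th:eigen} and
Example~\ref{eg:third}, in that order.

\head{Our Techniques.} The velocities allowed by \rl1 and \rl2 form a compact convex
set, and it is known that the process follows the shortest of
them~\cite{IU21,ACDOT23}. Rule \rl3 is exactly the optimality condition for this
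shortest vector $r$, which disposes of the circularity.

Our main step is to use \rl3 a second time. It says that each edge puts its weight on
pairs $(u,v)$ that maximize $(f_u - f_v,\, r_u - r_v)$ lexicographically. These pairs
are still extreme for $f + sr$ when $s > 0$ is small. Hence, one symmetric operator
gives an allowed velocity at every point of a line segment
(Lemma~\ref{lemma:segment}). Along the segment, the numerator of the discrepancy ratio
is a quadratic polynomial in $s$, and the third statement follows at once. Also, motion
along the segment obeys the rules up to an error $O(s)$ in the velocity. By
monotonicity, a limit of Euler polygons that passes through $f$ is within $O(s^{3/2})$
of $f + sr$ after time $s$. Its derivative is therefore $r$. We never need to know how
ties form or break along the true trajectory.

\head{Comparison with Earlier Proofs.} The shortest earlier route known to us is that
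of~\cite{IMTY18,IU21,ACDOT23}. It shows that the set-valued Laplacian is maximal
monotone, and then quotes the theory of K\={o}mura and Br\'ezis~\cite{Kom67,Bre73}.
The quoted theorem contains the second statement as a special case. Its standard proof
regularizes the operator by resolvents, solves the regularized equations, passes to a
weak limit of their derivatives to get a solution almost everywhere, and then argues
separately for the right derivative at every time. Here all of this is replaced by the
single estimate~(\ref{eq:compare}). We use no maximality, subdifferential calculus or
measure theory, and we quote only linear algebra and the three elementary facts in
Section~\ref{sec:prelim}. Unlike the proofs in~\cite{CTZ15,Yos19}, our proof of the
third statement does not involve the diffusion process. For the fourth statement, the
example in~\cite{CTZ15,CLTZ18} needs case analyses of quadratic inequalities with
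coefficients in $\mathbb{Q}(\sqrt5)$, while ours needs a comparison of a few fractions.

\topic{Organization of Paper.} Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:laplacian} constructs the Laplacian and proves the first three
statements. The example is in Appendix~\ref{sec:example}. We do not revisit the
stochastic process that is also studied in~\cite{CTZ15}.

\subsection{Related Work}

\noindent\emph{Combinatorial constructions.} In~\cite{CTZ15,CLTZ18}, the velocity is
found by repeatedly removing a densest subset from each class of tied nodes, and is
then realized by a flow argument. Chan, Tang, Wu and Zhang~\cite{CTWZ17} pointed out
that the existence of the process needs a further proof. They solve it for a short time
by ordering the nodes lexicographically according to derivatives of all orders.
Lemma~\ref{lemma:segment} uses only the first two terms of that order, and makes
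literal the intuition given for \rl3 in~\cite{CTZ15}. The idea of perturbing $x_2$ in
the direction $-\Lc x_2$ is also from~\cite{CTZ15}.

\topic{Set-valued Laplacians.} Yoshida~\cite{Yos19} and Li and Milenkovic~\cite{LM18}
keep all the allowed velocities, in a more general submodular setting. Ikeda, Miyauchi,
Takai and Yoshida~\cite{IMTY18} proved that the resulting heat equation has a unique
global solution. The description of its right derivative as a shortest vector appears
in Ikeda and Uchida~\cite{IU21} and in Ameranis et al.~\cite{ACDOT23}. The latter paper
also studies an explicit Euler step. The computations in Lemma~\ref{lemma:basic} are
known; see~\cite{CTZ15} for the Rayleigh quotient and~\cite{IMTY18,IU21} for
monotonicity.

\topic{Euler polygons and monotone operators.} Taking a limit of Euler polygons is the
classical proof of Peano's existence theorem, and is also standard for differential
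inclusions~\cite{AC84,Don02}. Identifying a limit by testing it against points in the
graph of a monotone operator is the idea behind the integral solutions of
B\'enilan~\cite{Ben72}; see also Kobayashi~\cite{Kob75}. What we add is the choice of a
test point that moves along the segment of Lemma~\ref{lemma:segment}, which yields the
derivative directly.

\section{Preliminaries}
\label{sec:prelim}

\noindent\textbf{Weighted Space.} All proofs are written for $f = \Wm\vp = \Wmh x$,
with the inner product $\ip{f}{g} := f^\T \W g$, the norm $\nw{\cdot}$ and the
orthogonality relation $\perp_w$. The map $f \mapsto \Wh f$ takes this inner product to
the standard one. We construct an operator $\Lo_w$ on this space, and the operators of
Theorem~\ref{th:main} are $\Lo = \W \Lo_w \Wm$ and $\Lc = \Wh \Lo_w \Wmh$.

\head{Weight Distributions.} A \emph{distribution} $a$ gives each edge $e$ and each
ordered pair $(u,v) \in e \times e$ a number $a^e_{uv} \geq 0$, such that
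$\sum_{u,v \in e} a^e_{uv} = w_e$. It is \emph{valid for $f$} if $a^e_{uv} > 0$ implies
$f_u - f_v = \Delta_e(f)$, or equivalently $(u,v) \in S_e(f) \times I_e(f)$.

The flows obeying \rl1 and \rl2 are exactly those in which $e$ carries measure from $u$
to $v$ at rate $a^e_{uv}(f_u - f_v)$, for some valid $a$. The resulting velocity of $f$
is $-M_a f$, where
\[
M_a := \Wm \sum_{e \in E} \sum_{u,v \in e} a^e_{uv}\,(\chi_u - \chi_v)(\chi_u - \chi_v)^\T
\]
and $\chi_u$ is the indicator vector of $u$. (This is the matrix $\I - \Wm A_f$
of~\cite{CTZ15}.) Define
\[
K(f) := \{ M_a f : a \text{ is valid for } f \}.
\]
This set is a linear image of a product of simplices, so it is non-empty, compact and
convex.

\head{Standard Facts.} We use the following textbook results.
\begin{compactitem}
\item[(F1)] A non-empty compact convex set $K \subset \R^V$ has a unique shortest
vector. A vector $p \in K$ is the shortest one \emph{iff} $\ip{q - p}{p} \geq 0$ for
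all $q \in K$.
\item[(F2)] (Arzel\`a--Ascoli.) A sequence of curves $[0,\infty) \to \R^V$ with a
common starting point and a common Lipschitz constant has a subsequence that converges
pointwise to a Lipschitz curve.
\item[(F3)] A continuous real function on $[0,\infty)$ that has a non-positive right
derivative everywhere is non-increasing.
\end{compactitem}

\section{Constructing Laplacian and Diffusion Process}
\label{sec:laplacian}

In this section, we construct $\Lo_w$, show that it describes the diffusion process,
and prove the following spectral property.

\begin{theorem}[Second Minimizers Are Eigenvectors]
\label{th:eigen}
If $\vec{0} \neq f \perp_w \vec{1}$ and $\D_w(f) = \gamma_2$, then
$\Lo_w f = \gamma_2 f$.
\end{theorem}

We begin with properties that hold however ties are resolved. Since $\Lo_w f$ will
belong to $K(f)$, the second of them gives the first statement of
Theorem~\ref{th:main}.

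\begin{lemma}[Rayleigh Quotient and Monotonicity]
\label{lemma:basic}
The following hold for all $f, g \in \R^V$.
\begin{compactitem}
\item[1.] For every distribution $a$, the operator $M_a$ is self-adjoint in the
weighted space, its eigenvalues lie in $[0,2]$, and $M_a \vec{1} = \vec{0}$.
\item[2.] If $p \in K(f)$, then $\ip{p}{f} = \sum_{e} w_e \Delta_e(f)^2$.
\item[3.] (Monotonicity.) If $p \in K(f)$ and $q \in K(g)$, then
$\ip{p-q}{f-g} \geq 0$.
\end{compactitem}
\end{lemma}

\begin{proof}
The form $\ip{M_a f}{g} = \sum_e \sum_{u,v \in e} a^e_{uv}(f_u - f_v)(g_u - g_v)$ is
symmetric and vanishes when $f = \vec{1}$. Moreover,
$0 \leq \ip{M_a g}{g} \leq \sum_e w_e \cdot 2\sum_{u \in e} g_u^2 = 2\nw{g}^2$.
This proves the first statement.

If $a$ is valid for $f$, then
\begin{equation}
\label{eq:pairing}
\ip{M_a f}{g} = \sum_{e \in E} \Delta_e(f) \sum_{u,v \in e} a^e_{uv}(g_u - g_v).
\end{equation}
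This is at most $\sum_e w_e \Delta_e(f)\Delta_e(g)$, with equality when $g = f$, which
proves the second statement. Applying these facts to the four terms of
$\ip{p-q}{f-g}$ shows that it is at least
$\sum_e w_e(\Delta_e(f) - \Delta_e(g))^2 \geq 0$.
\end{proof}

\subsection{From the Rules to the Diffusion Process}

\begin{lemma}[Defining Laplacian by Shortest Vector]
\label{lemma:define}
Let $\Lo_w f$ be the shortest vector in $K(f)$. A distribution $a$ that is valid for
$f$ obeys \rl3 iff $M_a f = \Lo_w f$. Hence, rules \rl1 to \rl3 allow exactly one
velocity of $f$, namely $-\Lo_w f$.
\end{lemma}

\begin{proof}
Let $p := M_a f$ and $r := -p$. An edge with $\Delta_e(f) = 0$ carries no flow. For
every other edge, \rl3 says that $a^e$ is supported on the pairs that maximize
$r_u - r_v$ over $S_e(f) \times I_e(f)$. By~(\ref{eq:pairing}) with $g = r$, this holds
for all such edges \emph{iff} $b = a$ maximizes $\ip{M_b f}{r}$ over the distributions
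$b$ valid for $f$. That is, \rl3 holds \emph{iff} $\ip{q-p}{p} \geq 0$ for all
$q \in K(f)$. The lemma follows from (F1).
\end{proof}

The next lemma is the key to both the existence of the process and the spectral
property.

\begin{lemma}[One Distribution for a Whole Segment]
\label{lemma:segment}
Let $f \in \R^V$ and $r := -\Lo_w f$. There exist a distribution $a$ and
$\eps \in (0,1]$ such that $M_a f = -r$, and $a$ is valid for $f + sr$ for all
$s \in [0,\eps]$.
\end{lemma}

\begin{proof}
Take a distribution $a$ valid for $f$ with $M_a f = -r$. It obeys \rl3 by
Lemma~\ref{lemma:define}. In each edge with $\Delta_e(f) = 0$, move all the weight to a
pair maximizing $r_u - r_v$; this does not change $M_a f$. Now every pair with
$a^e_{uv} > 0$ maximizes $(f_u - f_v,\, r_u - r_v)$ lexicographically over
$e \times e$. As there are finitely many pairs, it also maximizes
$(f_u - f_v) + s(r_u - r_v)$ for all sufficiently small $s \geq 0$.
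\end{proof}

\begin{lemma}[Existence and Uniqueness of Diffusion Process]
\label{lemma:process}
For every $g_0 \in \R^V$, there is exactly one diffusion process with $f(0) = g_0$. It
satisfies $\frac{df}{dt} = -\Lo_w f$ at every $t \geq 0$.
\end{lemma}

\begin{proof}
Let $R := \nw{g_0}$. By Lemma~\ref{lemma:basic}, every $M_a$ has operator norm at
most~$2$, and $\I - hM_a$ has operator norm at most~$1$ for $h \in [0,1]$.

\head{Euler Polygons.} For a step size $h \in (0,1]$, define $g_{k+1} := g_k - h p_k$,
where $p_k$ is any vector in $K(g_k)$. By induction, $\nw{g_k} \leq R$ and
$\nw{p_k} \leq 2R$. Define the polygon $f^h(t) := g_k - (t - kh)p_k$ for
$kh \leq t \leq (k+1)h$. It is $2R$-Lipschitz and stays in the ball of radius $R$. By
(F2), along some sequence $h \to 0$, the polygons converge pointwise to a continuous
curve $f$ in the same ball, with $f(0) = g_0$.

\head{Proof of Existence.} Fix $t \geq 0$ and let $r := -\Lo_w f(t)$. We show that $f$
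has right derivative $r$ at $t$. Take $M := M_a$ and $\eps$ from
Lemma~\ref{lemma:segment} applied to $f(t)$. For $s \in [0,\eps]$, the point
$y(s) := f(t) + sr = (\I - sM)f(t)$ has norm at most $R$, and
\[
My(s) = -r + sMr \in K(y(s)).
\]
Consider the difference $z(s) := f^h(t+s) - y(s)$, which is piecewise linear and
$4R$-Lipschitz. When $kh < t+s < (k+1)h$, we have
\[
z' = -p_k - r = -(p_k - My) - sMr,
\qquad
z = (g_k - y) + (f^h(t+s) - g_k).
\]
Therefore,
\begin{align}
\frac12 \frac{d}{ds}\nw{z}^2
&= -\ip{p_k - My}{g_k - y} - \ip{p_k - My}{f^h(t+s) - g_k} - s\ip{Mr}{z} \notag\\
&\leq 0 + 4R \cdot 2Rh + s \cdot 4R \cdot (\nw{z(0)} + 4Rs),
\label{eq:compare}
\end{align}
by monotonicity for the first term and the Cauchy--Schwarz inequality for the other
two. Integrate~(\ref{eq:compare}) from $0$ to $s$, and then let $h \to 0$ along the
chosen sequence. Since $z(0) = f^h(t) - f(t)$ tends to zero, we get
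\[
\frac12 \nw{f(t+s) - f(t) - sr}^2 \leq \frac{16}{3}R^2 s^3
\qquad \text{for all } s \in [0,\eps].
\]
Thus $f(t+s) = f(t) + sr + O(s^{3/2})$, as required. Since $-r \in K(f(t))$, the curve
$f$ is a diffusion process.

\head{Proof of Uniqueness.} Let $\tilde f$ be any diffusion process with
$\tilde f(0) = g_0$. At each time, the right derivative of $\nw{f - \tilde f}^2$ is
$-2\ip{p - q}{f - \tilde f}$ for some $p \in K(f)$ and $q \in K(\tilde f)$. This is
non-positive by monotonicity, so (F3) gives $\tilde f = f$.
\end{proof}

\subsection{Spectral Property of Laplacian}

\begin{proofof}{Theorem~\ref{th:eigen}}
Take $r = -\Lo_w f$, $a$ and $\eps$ from Lemma~\ref{lemma:segment}, and let
$N := M_a - \gamma_2 \I$. Since $M_a$ is self-adjoint and $M_a\vec{1} = \vec{0}$, we
have $r \perp_w \vec{1}$, and so $f + sr \perp_w \vec{1}$. For $s \in [0,\eps]$,
Lemma~\ref{lemma:basic} and the definition of $\gamma_2$ give
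\[
\ip{N(f+sr)}{f+sr} = \sum_{e \in E} w_e \Delta_e(f+sr)^2 - \gamma_2\nw{f+sr}^2 \geq 0.
\]
The left side is a polynomial in $s$ with constant term $\ip{Nf}{f} = 0$. Hence, its
linear coefficient $2\ip{Nf}{r}$ is non-negative. But $r = -Nf - \gamma_2 f$, so this
coefficient equals $-2\nw{Nf}^2$. Therefore $Nf = \vec{0}$, which means that
$\Lo_w f = M_a f = \gamma_2 f$.
\end{proofof}

\appendix

\section{Example}
\label{sec:example}

We prove the fourth statement of Theorem~\ref{th:main} in the weighted space. As in
Examples~B.1 and~B.2 of~\cite{CTZ15}, the hypergraph has an edge with a single node,
whose only effect is to increase the weight of that node.

To reduce the number of cases, note that $K(\lambda f) = \lambda K(f)$ for all real
$\lambda$ (for $\lambda < 0$, reverse every pair). Hence
$\Lo_w(\lambda f) = \lambda \Lo_w f$. By its definition, $\Lo_w$ also commutes with
every permutation of the nodes that preserves the weighted hypergraph.

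\begin{example}[Third Minimizers Need Not Be Eigenvectors]
\label{eg:third}
Let $V = \{1,2,3,4\}$, with the edge $V$ of weight $2$ and the edge $\{4\}$ of
weight~$1$. For all procedural minimizers $f_1 = \vec{1}, f_2, f_3$ of $\D_w$, the
vector $f_3$ is not an eigenvector of $\Pi \Lo_w$, where $\Pi$ is the orthogonal
projection onto $\{f_1,f_2\}^{\perp_w}$ in the weighted space.
\end{example}

\begin{proof}
The node weights are $(2,2,2,3)$, and $\D_w(f) = 2\Delta(f)^2/\nw{f}^2$, where
$\Delta(f) := \max_u f(u) - \min_u f(u)$. Up to scaling, minimizing $\D_w$ on a
subspace orthogonal to $\vec{1}$ is therefore the same as maximizing $\nw{f}^2$ on it
subject to $\Delta(f) \leq 1$.

\head{Second Minimizers.} For $f \perp_w \vec{1}$, we have
\[
\nw{f}^2 = \frac19 \sum_{u<v} w_u w_v (f(u) - f(v))^2.
\]
Neither the right side nor $\Delta(f)$ changes when a constant is added to $f$, so the
task is to maximize the right side over the cube $[0,1]^V$. It is strictly convex in
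each coordinate, so every maximizer is the indicator vector of a set $X$. The value is
then $w(X)(9 - w(X))/9$, where $w(X) := \sum_{u \in X} w_u$. This is largest exactly
when $w(X) \in \{4,5\}$, that is, when $X$ or its complement consists of two nodes of
weight~$2$. Up to scaling and permuting the nodes $1,2,3$, we conclude that
$f_2 = (5,5,-4,-4)^\T$.

\head{Third Minimizers.} The subspace $\{f_1,f_2\}^{\perp_w}$ has the orthogonal basis
$g := (1,-1,0,0)^\T$ and $g' := (0,0,3,-2)^\T$. Write $f = \alpha g + \beta g'$. By
negating $f$ and exchanging nodes $1$ and $2$ if necessary, we may assume that
$\alpha, \beta \geq 0$; both operations commute with $\Pi\Lo_w$. Then
\[
\nw{f}^2 = 4\alpha^2 + 30\beta^2, \qquad
\Delta(f) = \max\{2\alpha,\ \alpha + 3\beta,\ 5\beta\}.
\]
The region $\Delta(f) \leq 1$ is a pentagon, and the strictly convex function
$\nw{f}^2$ can attain its maximum only at a corner.
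\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
(\alpha,\beta) & (0,0) & (\frac12,0) & (\frac12,\frac16) & (\frac25,\frac15) & (0,\frac15)\\
\hline
\nw{f}^2 & 0 & 1 & \frac{11}{6} & \frac{46}{25} & \frac65
\end{array}
\]
The unique largest value is $\frac{46}{25}$. Hence, up to scaling and the above
symmetries, $f_3 = 2g + g' = (2,-2,3,-2)^\T$.

\head{Applying the Laplacian.} At $f_3$, the edge $V$ carries measure at rate
$2 \cdot 5 = 10$ from node $3$ to nodes $2$ and $4$. If they receive it at rates $4$
and $6$, then both have velocity $2$, so \rl3 holds. By Lemma~\ref{lemma:define},
$\Lo_w f_3 = (0,-2,5,-2)^\T$. Its inner products with $g$ and $g'$ are $4$ and $42$,
while $\nw{g}^2 = 4$ and $\nw{g'}^2 = 30$. Therefore,
$\Pi\Lo_w f_3 = g + \frac75 g'$, which is not a multiple of $f_3 = 2g + g'$.
\end{proof}

\end{document}
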